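\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

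\title{A short proof of the classification of Lorentzian Weyl holonomy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dikarev's classification of the holonomy algebras of non-closed Lorentzian Weyl connections is derived from the failure of pair symmetry of the curvature tensor. One family of algebras, missing from the original list, is added. All the algebras are realized by three explicit connection forms.
\vskip0.5cm
\noindent{\bf AMS Mathematics Subject Classification 2020: 53C29; 53C18; 53B30.}
\end{abstract}

\begin{keyword}
Weyl connection \sep Lorentzian signature \sep holonomy algebra \sep Berger algebra \sep conformal product
\end{keyword}

\end{frontmatter}

\section{Introduction}

The possible holonomy algebras are known for several classes of torsion-free connections. The irreducible ones were determined in \cite{MS}, and those of Lorentzian metrics in \cite{BBI,Leistner,Gal06}. For Weyl connections, which preserve only a conformal class of metrics, the case of definite signature was settled in \cite{BM,Grabbe}. The Lorentzian case was treated by Dikarev \cite{Dik}, whose list has since been applied in \cite{DG,DGS}.

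We give a short proof of the Lorentzian classification. The proof shows that \cite[Theorem~3]{Dik}, repeated in \cite{DGS}, is not correct as stated: a further family of holonomy algebras exists in every dimension $\geqslant5$. We prove that theorem with the family added, and we prove the other two main theorems of \cite{Dik} in full.

The proof in \cite{Dik}, the only earlier one that we know, goes through the four types of weakly irreducible algebras from \cite{BBI}. It uses first prolongations, a complete description of the curvature tensors preserving an isotropic line, and the classification \cite{MS}. The algebras are then realized type by type, with the help of iterated covariant derivatives of the curvature. None of this is needed here. The restrictions on the algebra come from two identities (Lemma~\ref{keyLem}), and the holonomy of our examples can be read off from the connection form and its first derivatives. Besides basic holonomy theory we quote two results, both of which are also quoted in \cite{Dik} and neither of which involves Weyl connections: Theorems~\ref{LeiTh} and~\ref{DOTh} below. The first serves only to rename weak Berger algebras as Riemannian holonomy algebras.

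Several ingredients come from earlier work. The defect of pair symmetry of a Weyl curvature tensor is computed by Belgun and Moroianu \cite{BM}, and the splitting of the curvature tensor that we use appears in \cite{DGS}. Grabbe \cite{Grabbe} deduced formula \eqref{mixed} for Riemannian conformal products, and for orthogonal decompositions it is also in \cite{Dik}. We apply it to degenerate invariant subspaces as well. Our examples are modelled on the polynomial metrics of Galaev \cite{Gal06}, on their Weyl versions in \cite{Dik}, and on the conformal products of \cite{BM}.

Section~\ref{prelSec} fixes the notation, and Section~\ref{mainSec} contains the statements. Section~\ref{subSec} lists the subalgebras that contain all null rotations about a given isotropic line. The two curvature identities are proved in Section~\ref{curvSec} and applied in Sections~\ref{decSec} and~\ref{wiSec}. The connections are constructed in Section~\ref{realSec}.

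\section{Preliminaries}\label{prelSec}

Let $V=\R^{1,n+1}$, $n\geqslant0$, be the Minkowski space with the metric $(\cdot,\cdot)$. The symbol $\id$ always stands for $\id_V$. For $B\in\co(V)=\R\id\oplus\so(V)$ we write $\bar B$ for the component in $\so(V)$. We identify $\wedge^2V$ with $\so(V)$ by
\begin{equation}\label{wedge}
(X\wedge Y)Z=(X,Z)Y-(Y,Z)X,
\end{equation}
so that $[A,X\wedge Y]=AX\wedge Y+X\wedge AY$ for $A\in\so(V)$. If $y$ is a non-isotropic vector of a non-degenerate subspace $W$, then $y\wedge W$ generates the Lie algebra $\so(W)$, because $[y\wedge X,y\wedge X']=(y,y)X\wedge X'$ for $X,X'\perp y$. We put
$$K_y(X)=(y,X)\id+\,y\wedge X\in\co(V).$$
The vector $K_y(X)Y=(y,X)Y+(y,Y)X-(X,Y)y$ is symmetric in $X$ and $Y$.

\begin{definition}
A torsion-free connection $\nabla$ on a manifold with a conformal class $[g]$ is a Weyl connection if $\nabla g=2\omega\otimes g$ for a 1-form $\omega$. In Lorentzian signature its holonomy algebra lies in $\co(V)$, and $\nabla$ is called non-closed if this algebra does not lie in $\so(V)$.
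\end{definition}

\begin{definition}
For a subalgebra $\g\subset\co(V)$, let $\cR(\g)$ be the space of linear maps $R\colon\wedge^2V\to\g$ satisfying the Bianchi identity $R(X,Y)Z+R(Y,Z)X+R(Z,X)Y=0$. If the values of these maps span $\g$, then $\g$ is a Berger algebra. If $\g$ has no proper non-degenerate invariant subspace, it is weakly irreducible.
\end{definition}

By the Ambrose--Singer theorem \cite{AS}, the holonomy algebra of a Weyl connection is a Berger algebra.

\begin{definition}
For a subalgebra $\h\subset\so(n)$, let $\cP(\h)$ be the space of linear maps $P\colon\R^n\to\h$ such that
\begin{equation}\label{cyc}
(P(X)Z,W)+(P(Z)W,X)+(P(W)X,Z)=0.
\end{equation}
If the values of these maps span $\h$, then $\h$ is a weak Berger algebra.
\end{definition}

\begin{theorem}[Leistner \cite{Leistner}; see also {\cite[Section~1]{Gal06}}]\label{LeiTh}
The weak Berger subalgebras of $\so(n)$ are exactly the holonomy algebras of $n$-dimensional Riemannian manifolds.
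\end{theorem}

\begin{theorem}[Di Scala and Olmos \cite{DO}]\label{DOTh}
No proper subalgebra of $\so(1,n+1)$ acts irreducibly on $\R^{1,n+1}$.
\end{theorem}

A Witt decomposition is a splitting $V=\R p\oplus\R^n\oplus\R q$, where $p,q$ are isotropic, $(p,q)=1$, and $\R^n=\{p,q\}^\perp$. The stabilizer of $\R p$ in $\co(V)$ is
$$\co(V)_{\R p}=\fl\ltimes\fn,\qquad \fl=\R\id\oplus\R\,p\wedge q\oplus\so(n),\qquad \fn=p\wedge\R^n .$$
As in \cite{Dik}, we write its elements as
$$(b,a,A,X)=b\id-a\,p\wedge q+A-p\wedge X
=b\id+\begin{pmatrix}a&X^t&0\\0&A&-X\\0&0&-a\end{pmatrix}.$$
Then
\begin{equation}\label{bracket}
[(b,a,A,X),\,p\wedge Y]=p\wedge(aY+AY),\qquad Y\in\R^n.
\end{equation}
The projection of a subalgebra of $\co(V)_{\R p}$ to $\so(n)$ is called its orthogonal part. For a subalgebra $\h\subset\so(n)$ and a non-zero linear map $\varphi\colon\h\to\R$ vanishing on $[\h,\h]$, set
$$\g^{1,\h}=(\R\,p\wedge q\oplus\h)\ltimes\fn,\qquad \g^{2,\h}=\h\ltimes\fn,\qquad
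\g^{3,\h,\varphi}=\{(0,\varphi(A),A,0)\mid A\in\h\}\ltimes\fn .$$

\section{Main results}\label{mainSec}

Let $\g\subset\co(V)$, $\g\not\subset\so(V)$, be a Berger algebra. If $\g$ is irreducible, then $n\geqslant1$ and $\g$ projects onto $\so(V)$ by Theorem~\ref{DOTh}. Hence $\g\supset[\g,\g]=\so(V)$ and $\g=\co(V)$. The reducible algebras are covered by the next two theorems, which are numbered as in \cite{Dik}.

\begin{theorem}\label{decTh}
Suppose that a Berger algebra $\g\subset\co(V)$, $\g\not\subset\so(V)$, has a proper non-degenerate invariant subspace. Then $\g$ preserves an orthogonal decomposition $V=\R^{1,k+1}\oplus\R^{n-k}$ and is conjugate to one of the algebras
\begin{itemize}
\item[\rm(i)] $\R\id\oplus\so(1,k+1)\oplus\so(n-k)$, \quad $-1\leqslant k\leqslant n-1$;
\item[\rm(ii)] $\big(\R(\id+p\wedge q)\ltimes\g^{2,\fk}\big)\oplus\so(n-k)$, \quad $0\leqslant k\leqslant n-1$;
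\item[\rm(iii)] $\R\id\oplus\g^{1,\fk}\oplus\so(n-k)$, \quad $1\leqslant k\leqslant n-1$;
\item[\rm(iv)] $\big(\R(\id+p\wedge q)\ltimes\g^{3,\fk,\varphi}\big)\oplus\so(n-k)$, \quad $2\leqslant k\leqslant n-1$.
\end{itemize}
Here $\fk\subset\so(k)$ is a Riemannian holonomy algebra, $p,q\in\R^{1,k+1}$, and $\g^{1,\fk}$, $\g^{2,\fk}$, $\g^{3,\fk,\varphi}$ are taken in $\so(1,k+1)$.
\end{theorem}

\begin{theorem}\label{wiTh}
Up to conjugation, the weakly irreducible, not irreducible Berger algebras $\g\subset\co(V)$, $\g\not\subset\so(V)$, are exactly the following:
\begin{itemize}
\item $\R\id\oplus\g^{1,\h}$, \quad $\R\id\oplus\g^{2,\h}$ (for $n\geqslant1$), \quad $\R\id\oplus\g^{3,\h,\varphi}$;
\item $\g^{\alpha,\theta,1,\h}=\{(\alpha a+\theta(A),a,A,0)\mid a\in\R,\ A\in\h\}\ltimes\fn$, \quad $\alpha\in\R$, $(\alpha,\theta)\neq(0,0)$;
\item $\g^{\theta,2,\h}=\{(\theta(A),0,A,0)\mid A\in\h\}\ltimes\fn$, \quad $\theta\neq0$;
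\item $\g^{\theta,3,\h,\varphi}=\{(\theta(A),\varphi(A),A,0)\mid A\in\h\}\ltimes\fn$, \quad $\theta\neq0$.
\end{itemize}
Here $\h\subset\so(n)$ is a Riemannian holonomy algebra, and $\theta,\varphi\colon\h\to\R$ are linear maps vanishing on $[\h,\h]$, with $\varphi\neq0$.
\end{theorem}

\begin{theorem}\label{realTh}
The algebra $\co(V)$ and all the algebras listed in Theorems~\ref{decTh} and~\ref{wiTh} are holonomy algebras of Weyl connections on $\R^{n+2}$.
\end{theorem}

These algebras therefore form the complete list of holonomy algebras of non-closed Lorentzian Weyl connections.

\begin{remark*}
Family (iv) is the one missing from \cite{Dik}. Its smallest members act on $\R^{1,4}$ and are spanned by
$$\id+p\wedge q,\qquad e_1\wedge e_2+c\,p\wedge q,\qquad p\wedge e_1,\qquad p\wedge e_2\qquad(c\neq0),$$
where $e_1,e_2,e_3$ is an orthonormal basis of $\R^3$. The algebras (i) and (iii) contain $\id$, and the algebras (ii) annihilate $p$. An algebra (iv) does not contain $\id$, since $p\wedge q\notin\g^{3,\fk,\varphi}$. It annihilates no non-zero vector, since $\ker(\id+p\wedge q)=\R p$ and $\varphi\ne0$. So it is not conjugate to any of (i)--(iii).

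The family is lost at the end of \cite[Section~7]{Dik}, where it is claimed that an element $\theta(A)\id+A$ with $\theta(A)\neq0$ cannot lie in the span of the values of curvature tensors. That element is the sum of $\theta(A)(\id+p\wedge q)$ and $A-\theta(A)\,p\wedge q\in\so(1,k+1)$, and both summands can lie in this span.
\end{remark*}

\section{Subalgebras of $\co(V)_{\R p}$ containing $\fn$}\label{subSec}

\begin{lemma}\label{subLem}
Let $\fn\subset\g\subset\co(V)_{\R p}$ be a subalgebra with orthogonal part $\h$. If $\g\subset\so(V)$, then $\g$ is $\g^{1,\h}$, $\g^{2,\h}$ or $\g^{3,\h,\varphi}$. Otherwise $\g$ is given by one of the formulas in Theorem~\ref{wiTh}. If $n\geqslant1$, then $\g$ is weakly irreducible.
\end{lemma}

\begin{proof}
We have $\g=\fa\ltimes\fn$ with $\fa=\g\cap\fl$. The elements $(b,a,0,0)$ form a central plane $\R^2\subset\fl$. Let $\fz=\fa\cap\R^2$. Then
$$\fa=\fz\oplus\{\chi(A)+A\mid A\in\h\},$$
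where $\chi$ is a linear map from $\h$ to a chosen complement of $\fz$ in $\R^2$. It vanishes on $[\h,\h]$, because $[\h,\h]=[\fa,\fa]\subset\fa$. There are four possibilities:
$$\fz=\R^2,\ \chi=0;\qquad \fz=\R(1,0),\ \chi=(0,\varphi);\qquad \fz=\R(\alpha,1),\ \chi=(\theta,0);\qquad \fz=0,\ \chi=(\theta,\varphi),$$
where $\theta$ and $\varphi$ may be zero. These are the stated algebras.

Let $n\geqslant1$. From any vector outside $\R p$ one obtains $p$ by applying one or two elements of $\fn$. So every non-zero invariant subspace contains $p$. If $W$ is a proper invariant subspace, then $p\in W\cap W^\perp$, and $W$ is degenerate.
\end{proof}

\section{Algebraic curvature tensors}\label{curvSec}

Every $R\in\cR(\co(V))$ determines an operator $F\in\so(V)$, the Faraday form of $R$, by
$$R(X,Y)=(FX,Y)\id+\bar R(X,Y),\qquad \bar R(X,Y)\in\so(V).$$
If a Berger algebra $\g$ is not contained in $\so(V)$, then $F\neq0$ for some $R\in\cR(\g)$.

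\begin{lemma}\label{keyLem}
Let $\g\subset\co(V)$ be a subalgebra and let $R\in\cR(\g)$.
\begin{itemize}
\item[\rm(a)] If $(\bar BX,Y)=0$ for all $B\in\g$, in particular if $X\in U$ and $Y\in U^\perp$ for a $\g$-invariant subspace $U$, then
\begin{equation}\label{mixed}
R(X,Y)=(FX,Y)\id+FX\wedge Y+X\wedge FY .
\end{equation}
\item[\rm(b)] For each $Y\in V$, the map $P(X)=\bar R(X,Y)-(X,Y)F$ satisfies \eqref{cyc} for all $X,Z,W\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
For any endomorphism $T$ of $V$, the symmetry of $K_y(X)Y$ shows that
\begin{equation}\label{RT}
R_T(X,Y)=K_{TX}(Y)-K_{TY}(X)
\end{equation}
satisfies the Bianchi identity. We have $R_{F/2}(X,Y)=(FX,Y)\id+\frac12[F,X\wedge Y]$. Hence $S=R-R_{F/2}$ lies in $\cR(\so(V))$, and
$$\bar R=S+\tfrac12\ad F\quad\text{on }\wedge^2V=\so(V).$$
Like any metric curvature tensor, $S$ has the pair symmetry $(S(X,Y)Z,W)=(S(Z,W)X,Y)$.

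(a) The invariant form $\langle A,B\rangle=-\frac12\tr AB$ on $\so(V)$ satisfies $\langle A,X\wedge Y\rangle=(AX,Y)$. With respect to it, $S$ is self-adjoint and $\ad F$ is skew-adjoint. Thus $\bar R=\bar R^*+\ad F$. The hypothesis implies that $X\wedge Y$ is orthogonal to the image of $\bar R$, that is, $\bar R^*(X\wedge Y)=0$. This gives \eqref{mixed}.

(b) Take cyclic sums over $X,Z,W$. The sum of $(S(X,Y)Z,W)=(S(Z,W)X,Y)$ is zero. Next,
$$([F,X\wedge Y]Z,W)=(Y,W)(FX,Z)+(Y,Z)(FW,X)+(X,Z)(FY,W)-(W,X)(FY,Z).$$
The last two terms cancel in the sum, and each of the first two has the same cyclic sum as $(X,Y)(FZ,W)$.
\end{proof}

\begin{lemma}\label{orthLem}
The orthogonal part $\h$ of a Berger algebra $\g\subset\co(V)_{\R p}$ is a weak Berger algebra. The same holds for the restriction of $\h$ to any $\h$-invariant subspace $E\subset\R^n$.
\end{lemma}

\begin{proof}
We may assume that $n\geqslant1$. For $B\in\so(V)$ define $B_0\in\so(n)$ by $(B_0Z,W)=(BZ,W)$ for $Z,W\in\R^n$. Let $R\in\cR(\g)$. Apply Lemma~\ref{keyLem}(b) with $Y=q$, $X=p$ and $Z,W\in\R^n$. The operators $\bar R(Z,q)$ and $\bar R(W,q)$ preserve $\R p$, so only the first term of \eqref{cyc} survives, and
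$$F_0=\bar R(p,q)_0\in\h .$$
Consequently, for every $Y\in V$ the map
$$P_Y(X)=\bar R(X,Y)_0-(X,Y)F_0,\qquad X\in\R^n,$$
takes values in $\h$, and it belongs to $\cP(\h)$ by Lemma~\ref{keyLem}(b). For a unit vector $X\in\R^n$ we have $P_X(X)=-F_0$. So the span of the values of the elements of $\cP(\h)$ contains $\bar R(p,q)_0$ and all $\bar R(X,Y)_0$ with $X\in\R^n$, $Y\in V$. As $R$ varies, these elements span $\h$.

For the second statement, let $P\in\cP(\h)$. If $X\in\R^n$ is orthogonal to $E$, then \eqref{cyc} with $Z,W\in E$ gives $P(X)|_E=0$. Hence $\h|_E$ is spanned by the values of the maps $E\ni X\mapsto P(X)|_E$, which lie in $\cP(\h|_E)$.
\end{proof}

\section{Proof of Theorem~\ref{decTh}}\label{decSec}

The algebra $\g$ preserves an orthogonal decomposition $V=V_1\oplus V_2$ into non-zero subspaces $V_1=\R^{1,k+1}$ and $V_2=\R^{n-k}$. Fix $R\in\cR(\g)$ with $F\neq0$.

For $X,X'\in V_1$ and $Y\in V_2$, the $V_2$-component of the Bianchi identity reads $R(X,X')Y=0$. Taking the scalar product with $Y$, we get $(FX,X')=0$. The same argument applies with $V_1$ and $V_2$ exchanged. Thus $FV_1\subset V_2$ and $FV_2\subset V_1$, and both images are non-zero because $F$ is skew-symmetric. By \eqref{mixed},
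\begin{equation}\label{mixed2}
R(X,Y)=FX\wedge Y-K_{FY}(X)\in\g,\qquad X\in V_1,\ Y\in V_2 .
\end{equation}

{\bf Step 1: $\so(V_2)\subset\g$.}
Choose $X\in V_1$ with $z=FX\neq0$. If $\dim V_1>1$, then isotropic vectors span $V_1$, and we take $X$ isotropic. For $Y\in V_2$ orthogonal to $z$ we have
$$R(X,Y)=z\wedge Y+X\wedge FY,\qquad R(X,z)=(z,z)\id+X\wedge Fz .$$
If $\dim V_1=1$, then $X\wedge FY=0$. Otherwise $(X,X)=(X,FY)=0$ and $(X,Fz)=-(z,z)$, so
$$[R(X,z),R(X,Y)]=[X\wedge Fz,X\wedge FY]=(z,z)\,X\wedge FY .$$
In both cases $X\wedge FY\in\g$, and hence $z\wedge Y\in\g$. These elements generate $\so(V_2)$.

{\bf Step 2.}
Consider the subspace
$$D=\{y\in V_1\mid K_y(V_1)\subset\g\}.$$
By \eqref{mixed2} and Step~1 it contains $FV_2\neq0$. It is $\g$-invariant, since $[B,K_y(X)]=K_{\bar By}(X)+K_y(\bar BX)$.

Suppose that $D$ contains a non-isotropic vector $y$. Then $\g$ contains $K_y(y)=(y,y)\id$. It therefore contains $y\wedge V_1$, which generates $\so(V_1)$. So $\g$ is the algebra (i).

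Otherwise $D$ is an invariant isotropic line $\R p$. Choose a Witt decomposition $V_1=\R p\oplus\R^k\oplus\R q$. Then $\g$ contains $K_p(V_1)=\R(\id+p\wedge q)\oplus p\wedge\R^k$, and therefore
$$\g=\big(\R(\id+p\wedge q)\ltimes\ff\big)\oplus\so(V_2),\qquad p\wedge\R^k\subset\ff=\g\cap\so(V_1).$$
By Lemma~\ref{subLem} applied to $V_1$, the algebra $\ff$ is $\g^{2,\fk}$, $\g^{1,\fk}$ or $\g^{3,\fk,\varphi}$. By Lemma~\ref{orthLem} and Theorem~\ref{LeiTh}, $\fk$ is a Riemannian holonomy algebra. We obtain (ii), (iii) and (iv), respectively. For $k=0$ the formula in (iii) gives the algebra (i), and $\varphi\neq0$ forces $k\geqslant2$. \hfill\qedsymbol

\section{Proof of Theorem~\ref{wiTh}}\label{wiSec}

The listed algebras preserve $\R p$, and they are Berger algebras by Theorem~\ref{realTh}, whose proof does not use this section. They are weakly irreducible by Lemma~\ref{subLem} if $n\geqslant1$. If $n=0$, each of them contains an element with $a\neq0$, which preserves only the lines $\R p$ and $\R q$.

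Conversely, let $\g\not\subset\so(V)$ be a weakly irreducible, not irreducible Berger algebra. A proper invariant subspace $W$ is degenerate, so $\g$ preserves the isotropic line $W\cap W^\perp=\R p$. In view of Lemmas~\ref{subLem} and~\ref{orthLem} and Theorem~\ref{LeiTh}, it is enough to prove that $\fn\subset\g$. (For $n=0$ the algebra $\R\id\oplus\g^{2,\h}=\R\id$ is not weakly irreducible, which is why it is excluded.)

Given a Witt decomposition, write $\g\cap\fn=p\wedge N$ with $N\subset\R^n$, and let $N'$ be the orthogonal complement of $N$ in $\R^n$. By \eqref{bracket}, the orthogonal part of $\g$ preserves $N$ and $N'$. We have to show that $N'=0$.

{\bf Case 1: $\g$ contains an element $B=(b,a,A,X)$ with $a\neq0$.}
The number $-a$ is an eigenvalue of $\bar B$, but not of $\bar B|_{p^\perp}$. A corresponding eigenvector is isotropic and lies outside $p^\perp$, so we may take it for $q$. Then $B\in\fl$. The eigenvalues of $\ad B$ on $\fl$ are purely imaginary, and by \eqref{bracket} its eigenvalues on $\fn$ have real part $a$. Since $\g$ is $\ad B$-invariant, $\g=(\g\cap\fl)\oplus p\wedge N$. Both summands preserve the non-degenerate subspace $N'$. Hence $N'=0$.

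{\bf Case 2: $\bar Bp=0$ for all $B\in\g$.}
Fix $R\in\cR(\g)$ with $F\neq0$. Formula \eqref{mixed} now holds for $X=p$ and every $Y\in V$. In particular,
$$0=\bar R(p,q)p=(Fp\wedge q+p\wedge Fq)p=-Fp+(Fp,q)p .$$
So $Fp=\mu p$ for some $\mu\in\R$, and
\begin{equation}\label{Rp}
R(p,Y)=\mu(p,Y)\id+p\wedge(\mu Y+FY)\in\g,\qquad Y\in V .
\end{equation}
Taking $Y\in\R^n$, we find $(\mu+F_0)\R^n\subset N$, with $F_0$ as in the proof of Lemma~\ref{orthLem}. If $\mu\neq0$, then $\mu+F_0$ is invertible because $F_0$ is skew-symmetric, and we are done.

Let $\mu=0$, and suppose that $N'$ contains a unit vector $w$. The subspaces
$$U=\R p\oplus N,\qquad U^\perp=\R p\oplus N'$$
are $\g$-invariant. We have $FV\subset p^\perp$, so \eqref{Rp} gives $FV\subset U$, and hence $FU^\perp=0$. For $X\in U$, formula \eqref{mixed} becomes
$$R(X,w)=FX\wedge w\in\g .$$
This operator sends $w\in U^\perp$ to $-FX$. Therefore $FX\in U\cap U^\perp=\R p$, say $FX=cp$. Then $c\,p\wedge w\in\g$, and $c=0$ since $w\notin N$. Thus $F$ vanishes on the hyperplane $U+U^\perp=p^\perp$. A skew-symmetric operator has even rank, so $F=0$, a contradiction. \hfill\qedsymbol

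\section{Realization of Berger algebras}\label{realSec}

We now prove Theorem~\ref{realTh}. Let $\eps$ be a $V$-valued coframe on $\R^{n+2}$ and $\Gamma$ a $\co(V)$-valued 1-form. The connection with the form $\Gamma$ in the frame dual to $\eps$ preserves the conformal class of the metric $(\eps,\eps)$. It is a Weyl connection if and only if
\begin{equation}\label{tors}
d\eps+\Gamma\wedge\eps=0,\qquad\text{where}\quad(\Gamma\wedge\eps)(X,Y)=\Gamma(X)\eps(Y)-\Gamma(Y)\eps(X).
\end{equation}
Its curvature is $R(X,Y)=d\Gamma(X,Y)+[\Gamma(X),\Gamma(Y)]$. Let $\hol$ be its holonomy algebra at the origin. We use two standard facts.
\begin{itemize}
\item If $\Gamma$ takes values in a subalgebra $\g$, then $\hol\subset\g$.
\item The values of $R$ at the origin lie in $\hol$. By \cite{AS}, so do its values at the points of any curve through the origin along which $\Gamma$ vanishes, since the frame is parallel along such a curve.
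\end{itemize}
In the expressions $p\wedge\eta$ and $z\wedge dw$ below, the operation \eqref{wedge} is applied to the values of a vector-valued 1-form.

\medskip
{\bf Algebras containing $\fn$.}
Let $\g=\fa\ltimes\fn$, where $\fa\subset\fl$ is any subalgebra whose projection $\h$ to $\so(n)$ is a weak Berger algebra. By Theorem~\ref{LeiTh}, this covers all the algebras of Theorem~\ref{wiTh}, and also $\g^{1,\h}$, $\g^{2,\h}$, $\g^{3,\h,\varphi}$ for Riemannian holonomy algebras $\h$.

Write the points of $V$ as $vp+x+uq$ with $x\in\R^n$. Consider the linear maps $\R p\oplus\R^n\to\fa$ whose $\so(n)$-component has the form $vp+x\mapsto P(x)$ with $P\in\cP(\h)$. Their values span $\fa$. Indeed, every $P\in\cP(\h)$ lifts to such a map, and $vp+x\mapsto vB$ is such a map for every $B$ in the kernel of $\fa\to\h$. Let $C_2,\dots,C_m$ be a basis of the space of these maps, and define the $\fa$-valued function
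$$C=\sum_{j=2}^m u^j\,C_j(vp+x).$$
Then $Cp=\lambda p$ and $C|_{\R^n}=b+P_u(x)$, where $\lambda$ and $b$ are functions and $P_u\in\cP(\h)$ depends only on $u$. Put
\begin{gather*}
Q=\tfrac23P_u(x)x,\qquad H=\tfrac12(x,x)+\int_0^v\lambda\,dv,\qquad \zeta=\partial_uQ+\lambda Q-\grad_xH,\\
\sigma=dv+(Q,dx)+H\,du,\qquad \eta=(b+P_u(x))\,dx+\zeta\,du,
\end{gather*}
and
$$\eps=\sigma\,p+dx+du\,q,\qquad \Gamma=C\,du+p\wedge\eta .$$

We check \eqref{tors}. Its $q$-component is a multiple of $du\wedge du=0$. Its $\R^n$-component is $du\wedge(b+P_u(x))dx+\eta\wedge du=0$. Its $p$-component is $d\sigma+\lambda\,du\wedge\sigma-\sum_i\eta^i\wedge dx^i$. Since $\partial_vH=\lambda$,
\begin{align*}
d\sigma+\lambda\,du\wedge\sigma&=d_x(Q,dx)+du\wedge(\zeta,dx),\\
\textstyle\sum_i\eta^i\wedge dx^i&=\textstyle\sum_i(P_u(x)dx)^i\wedge dx^i+du\wedge(\zeta,dx),
\end{align*}
where $d_x$ is the differential in the variables $x$. The first terms on the right agree, because by \eqref{cyc} we have, for $X,Y\in\R^n$,
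$$d_x(Q,dx)(X,Y)=\tfrac23\big(2(P_u(x)X,Y)-(P_u(X)Y,x)-(P_u(Y)x,X)\big)=2(P_u(x)X,Y).$$

The form $\Gamma$ takes values in $\g$, so $\hol\subset\g$. It vanishes at all points of the $u$-axis. At these points, for a constant vector field $X\in\R p\oplus\R^n$,
$$R(X,\partial_u)=d\Gamma(X,\partial_u)=\sum_{j=2}^m u^jC_j(X)+p\wedge\partial_X\zeta\in\hol .$$
On the hyperplane $u=0$ we have $\zeta=-x$. Setting $u=0$ therefore gives $\fn\subset\hol$. Letting $u$ vary then gives $C_j(X)\in\hol$ for all $j$ and $X$. Hence $\hol=\g$.

\medskip
{\bf Algebras from Theorem~\ref{decTh}.}
Let $V_1=\R^{1,k+1}$ and $V_2=\R^{n-k}$. Each of the algebras (i)--(iv) is generated by $\so(V_2)$, $K_y(V_1)$ and $\ff$, for a vector $y\in V_1$ and a subalgebra $\ff\subset\so(V_1)$ chosen as below. We also choose on $V_1$ a solution $(\eps_1,\Gamma_1)$ of \eqref{tors}, with $\ff$-valued $\Gamma_1$ and holonomy algebra $\ff$, and a function $f$ with $df=(y,\eps_1)$ and $f(0)=0$.
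\begin{itemize}
\item For (i), let $y$ be non-isotropic and $\ff=0$. Take the standard flat coframe, $\Gamma_1=0$ and $f=(y,\cdot)$.
\item For (ii)--(iv), let $y=p$ and let $\ff$ be $\g^{2,\fk}$, $\g^{1,\fk}$ or $\g^{3,\fk,\varphi}$. Take the pair $(\eps_1,\Gamma_1)$ just constructed for $\ff$, and $f=u$.
\end{itemize}
Let $w$ denote the point of $V_2$. Fix a unit vector $z\in V_2$ and put $t=(z,w)$. On $V_1\times V_2$ define
$$\eps=\eps_1+e^{ft}dw,\qquad \Gamma=\Gamma_1-t\,K_y(\eps_1)+f\,z\wedge dw .$$
The $V_1$-component of $d\eps+\Gamma\wedge\eps$ is $-tK_y(\eps_1)\wedge\eps_1$. On $V_2$ the form $\Gamma$ acts as $-t\,df\id+f\,z\wedge dw$, so the $V_2$-component is $fe^{ft}K_z(dw)\wedge dw$. Both vanish by the symmetry of $K$.

Again $\Gamma$ takes values in $\g$, so $\hol\subset\g$. On $V_1\times\{0\}$ it restricts to $\Gamma_1$, so $\ff\subset\hol$. At the origin $f=t=0$, and for $X\in V_1$, $Y\in V_2$ we get
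$$R(X,Y)=(y,X)\,z\wedge Y+(z,Y)K_y(X).$$
Taking $Y=z$ gives $K_y(V_1)\subset\hol$. It follows that $z\wedge V_2\subset\hol$, and so $\so(V_2)\subset\hol$. Hence $\hol=\g$.

\medskip
{\bf The algebra $\co(V)$.}
For $n=0$ it equals $\R\id\oplus\g^{1,0}$, which has been realized above. Let $n\geqslant1$, and let $x$ now denote the point of $V$. Take $\eps=dx$ and $\Gamma=K_{Tx}(dx)$, where $T=\id+\frac12F$ and $0\neq F\in\so(V)$. Equation \eqref{tors} holds by the symmetry of $K$. The curvature at the origin is the tensor \eqref{RT}:
$$R_T(X,Y)=(FX,Y)\id+2X\wedge Y+\tfrac12[F,X\wedge Y].$$
For small $F$ the operator $2+\frac12\ad F$ is invertible, so $\hol$ projects onto $\so(V)$. Then $\hol\supset[\hol,\hol]=\so(V)$. Since $F\neq0$, we conclude that $\hol=\co(V)$. \hfill\qedsymbol

\end{document}
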